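\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\inj}{\widehat{\otimes}_\varepsilon}

\begin{document}

\title{On weak$^*$ angelic duals of direct sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each $n\geq 1$ there is a Banach space $X$ such that $X^n$ has weak$^*$ angelic dual and $X^{n+1}$ does not, provided that $\sss\leq\bb$, or $\sss<\aleph_\omega$, or there is no inner model with a measurable cardinal. In particular, such spaces exist under Martin's axiom and whenever $\cc<\aleph_\omega$. The question of Ruess and Werner whether weak$^*$ angelicity of the dual is preserved by injective tensor products then has a negative answer, even if one factor is two-dimensional. The previously known counterexample used the continuum hypothesis and does not apply to direct sums. We also obtain compact spaces $K_0,K_1$ such that $C(K_0)$ and $C(K_1)$ have weak$^*$ angelic duals while $K_0\times K_1$ is not Fr\'echet.
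\end{abstract}

\maketitle

\section{Introduction}

A topological space is called Fr\'echet if every point in the closure of a set is the limit of a sequence of elements of that set. A Banach space $X$ is said to have weak$^*$ angelic dual if the ball $B_{X^*}$, or equivalently every bounded subset of $X^*$, is Fr\'echet in the weak$^*$ topology. This is an isomorphic property which passes to subspaces and quotients. All weakly Lindel\"of determined (WLD) spaces have it, and it is the strongest of the sequential properties of dual balls studied in \cite{PY}, \cite{MC} and \cite{AMR}.

We will be concerned with the following question: {\it If $X$ and $Y$ have weak$^*$ angelic duals, does $X\oplus Y$ have weak$^*$ angelic dual?}

This is the most basic case of a problem of Ruess and Werner \cite{RW}, who asked whether the property is preserved by the injective tensor product. Indeed, $X\oplus X$ is isomorphic to $X\inj\R^2$, and $X\oplus Y$ embeds into $(X\oplus\R)\inj(Y\oplus\R)$. Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Rueda Zoca answered that problem negatively under the continuum hypothesis \cite[Remark 7.9]{AMRR}. Their example is a WLD space whose dual ball carries a measure with nonseparable support. No such space exists under MA$+\neg$CH. Moreover, WLD spaces are stable under finite sums, so they cannot decide the question above. We know of no earlier counterexample for direct sums under any set-theoretic hypothesis.

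The question also has a topological source. Simon \cite{simon} found two compact Fr\'echet spaces whose product is not Fr\'echet. Under Martin's axiom, Tamano \cite{tamano} and Gruenhage \cite{gruenhage} obtained spaces which lose the Fr\'echet property exactly at a given finite power, or at the countable power, respectively. Such results do not transfer directly to Banach spaces, because the Fr\'echet property does not pass from $K$ to the space $P(K)$ of Radon probability measures. For example, if $K$ is the disjoint union of Simon's spaces, then $P(K)$ contains their product.

Our main result is the following:

\begin{theorem}\label{main}
Assume that $\sss\leq\bb$, or $\sss<\aleph_\omega$, or there is no inner model with a measurable cardinal. Then:
\begin{enumerate}
\item For each $n\geq1$ there is a Banach space $X$ such that $X^n$ has weak$^*$ angelic dual but $X^{n+1}$ does not.
\item There is a Banach space $X$ such that $X^n$ has weak$^*$ angelic dual for all $n\geq 1$ but $c_0(X)$ does not.
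\item For each $n\geq 1$ there are separable scattered compact spaces $K_0,\dots,K_n$ such that the direct sum of any $n$ of the spaces $C(K_i)$ has weak$^*$ angelic dual but $K_0\times\dots\times K_n$ is not Fr\'echet.
\end{enumerate}
\end{theorem}

The first assumption follows from CH, from MA and from PFA, and the second from $\cc<\aleph_\omega$. We do not obtain the theorem in ZFC alone. However, a model in which the question has a positive answer would have to satisfy $\max(\bb,\aleph_\omega)<\sss$ and to contain an inner model with a measurable cardinal. All our spaces embed into spaces $C(K)$ for scattered $K$ of height three. So, unlike in \cite{AMRR}, the dual balls which fail to be Fr\'echet are still sequential.

The paper has three further sections. In the second one we describe the spaces. They are given by an almost disjoint family, as in \cite{JL}, and by a vector attached to each of its members. Section 3 contains the construction of a suitable maximal almost disjoint family, and all the set theory is confined to it. We use Shelah's method of placing the members of the family at the nodes of a splitting tree and guessing countable sets of levels \cite{shelah} (see also \cite{MRS}). We also use block splitting families as in \cite{RS}, and unbounded families of functions as in \cite{BS}. The additional difficulty is that a measure can be spread over many branches of the tree, and we deal with it by an induction on the mass. The outcome is Theorem \ref{family}, which is all that one needs from Section 3 in order to read Section 4, where Theorem \ref{main} is proved.

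Banach spaces are real. For $A,D\subseteq\omega$ we write $A\subseteq^*D$ if $A\setminus D$ is finite, and we say that $D$ splits $A$ if both $A\cap D$ and $A\setminus D$ are infinite. We put $D^1=D$ and $D^0=\omega\setminus D$. The length of a transfinite sequence $t$ is denoted by $|t|$, and its restriction to $\alpha$ by $t|\alpha$. For the bounding number $\bb$ and the splitting number $\sss$ see \cite{blass}. Recall that $\bb$ is regular and uncountable, that $\sss$ has uncountable cofinality, and that any infinite set has an infinite subset which is split by none of fewer than $\sss$ given sets.

\section{Spaces given by labelled almost disjoint families}

Let $\B$ be an almost disjoint family of infinite subsets of $\omega$. By $\Psi_\B$ we denote the set $\omega\cup\B$ with the locally compact topology in which the points of $\omega$ are isolated and the basic neighbourhoods of $A\in\B$ are the sets $\widehat A\setminus F$, where $\widehat A=A\cup\{A\}$ and $F\subseteq\omega$ is finite. Put
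$$Z_\B=C_0(\Psi_\B\times\omega).$$
This space is the closed linear span of the characteristic functions of the sets $\{(m,j)\}$ and $\widehat A\times\{j\}$, where $m,j\in\omega$ and $A\in\B$. Its dual is $\ell_1(\Psi_\B\times\omega)$, and $Z_\B^n$ is isomorphic to $Z_\B$ for $n\geq1$. If $\B\subseteq\A$, then $\Psi_\B$ is open in $\Psi_\A$, so $Z_\B$ is a subspace of $Z_\A$.

Mart\'inez-Cervantes \cite{MC} proved that the dual ball of $C(K)$ is weak$^*$ sequential whenever $K$ is a scattered compact space of countable height. Hence bounded weak$^*$ closed subsets of $(Z_\B^n)^*$ are sequentially compact and countably tight.

\begin{definition}
A labelling of an almost disjoint family $\A$ is a family $v=(v_A)_{A\in\A}$ of nonzero finitely supported vectors of $\R^\omega$. It determines the closed subspace
$$X_v=\{f\in Z_\A:\ (f(A,j))_{j\in\omega}\in\R v_A\ \text{ for every }A\in\A\}.$$
\end{definition}

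The idea is that, at a point $A\in\A$, a label in $\R^{n+1}$ can be chosen so as to be invisible to $n$ given functionals, while the $n+1$ coordinate functionals always detect it. The latter fact gives the following lemma.

\begin{lemma}\label{negative}
Let $v$ be a labelling of an infinite maximal almost disjoint family $\A$. Then $c_0(X_v)$ does not have weak$^*$ angelic dual. If $v_A(j)=0$ for all $A\in\A$ and $j>n$, then neither does $X_v^{n+1}$.
\end{lemma}

\begin{proof}
For $m\in\omega$ consider the functional
$$\theta_m((f_j)_j)=\sum_j2^{-j}f_j(m,j)$$
on $c_0(X_v)$ or on $X_v^{n+1}$, respectively. These functionals are bounded in norm by $2$. They are nonzero, since $c_0(\omega\times\omega)\subseteq X_v$. As $\A$ is infinite, there is a nonprincipal ultrafilter on $\omega$ containing no member of $\A$. Along it $\theta_m$ tends weak$^*$ to $0$.

Suppose that a sequence of $\theta_m$'s converges to $0$. It involves infinitely many $m$'s, so by maximality infinitely many of them belong to one $A\in\A$. The function $g(x,j)=\chi_{\widehat A}(x)v_A(j)$ is in $X_v$, and for every $m\in A$ we have
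$$\theta_m((v_A(j)g)_j)=\sum_j2^{-j}v_A(j)^2>0.$$
This number does not depend on $m$, which is a contradiction.
\end{proof}

To obtain convergent sequences we will work with measures on $\omega$. In the rest of this section $\B$ is an almost disjoint family and $(\mu_k)_{k\in\omega}$ is a bounded sequence of nonnegative elements of $\ell_1(\omega)$.

\begin{definition}\label{positive}
Let $R,S\subseteq\omega$ be infinite sets of indices and let $\lambda:\B\to[0,\infty)$.
\begin{enumerate}
\item We say that $\lambda$ is the limit along $R$ if $\lim_{k\in R}\mu_k(\{m\})=0$ for all $m\in\omega$ and $\lim_{k\in R}\mu_k(A)=\lambda(A)$ for all $A\in\B$.
\item We say that $\lambda$ is a limit of $S$ if it is the limit along an infinite subset of $S$.
\item We say that $S$ is positive (for $\B$) if $\liminf_{k\in S}\mu_k(I)=0$ whenever $I$ is the union of a finite set and finitely many members of $\B$.
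\end{enumerate}
\end{definition}

By almost disjointness, every limit satisfies $\sum_A\lambda(A)\leq\sup_k\mu_k(\omega)$. In particular, its support $\{A\in\B:\lambda(A)>0\}$ is countable.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[(a)]
\item Suppose that $\lambda_i$ is the limit along $R_i$ for $i\in\omega$ and that the $\lambda_i$'s have pairwise disjoint supports. Then every set which has infinite intersection with each $R_i$ is positive.
\item If $S_0\supseteq S_1\supseteq\dots$ are positive, then there is a positive $S$ such that $S\subseteq^*S_n$ for all $n$.
\item If $S$ is positive, $\F\subseteq\B$ and $|\F|<\bb$, then some limit of $S$ vanishes on $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that given finitely many members of $\B$, some $\lambda_i$ vanishes on all of them.

For (b), let $\F\subseteq\B$ be countable. Choose an increasing sequence $k_n\in S_n$ such that $\mu_{k_n}$ is smaller than $1/(n+1)$ on the union of $\{0,\dots,n\}$ and the first $n$ members of $\F$. View the measures as elements of $Z_\B^*$ concentrated on $\omega\times\{0\}$ and pass to a weak$^*$ convergent subsequence. We get an infinite set, almost contained in every $S_n$, along which the limit exists and vanishes on $\F$. Repeating this, we obtain sets $R_i\subseteq S_i$, each almost contained in every $S_n$, and limits $\lambda_i$ along $R_i$ with pairwise disjoint supports. The set $S=\bigcup_iR_i$ is almost contained in every $S_n$, and it is positive by (a).

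For (c), take $R_i$ and $\lambda_i$ as above for the constant sequence $S_n=S$. Let $A$ be a member of $\F$ or a singleton, and in the latter case put $\lambda_i(A)=0$. There is $h_A\in\omega^\omega$ such that $\mu_k(A)<\lambda_i(A)+1/(i+1)$ whenever $k\in R_i$ and $k\geq h_A(i)$. Let $h$ eventually dominate all the functions $h_A$, and choose an increasing sequence $k_i\in R_i$ with $k_i\geq h(i)$. Since $\lambda_i(A)\neq0$ for at most one $i$, we have $\mu_{k_i}(A)\to0$. Any weak$^*$ convergent subsequence gives the required limit.
\end{proof}

\section{The construction of the family}

In this section we build a maximal almost disjoint family such that, for each of its subfamilies of size less than $\cc$, the zero function is a limit of every positive set. Throughout we assume one of the three hypotheses of Theorem \ref{main}. When $\bb<\sss$, they enter only through the following variant of the guessing principles of \cite{shelah}.

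\begin{lemma}\label{guess}
Suppose that $\bb<\sss$. There is an increasing sequence $(\U_\alpha)_{\alpha<\sss}$ such that:
\begin{enumerate}
\item $\U_\alpha$ is a family of fewer than $\sss$ countably infinite subsets of $\alpha$;
\item for each $W\subseteq\sss$ of order type $\bb$ there are $\alpha<\sup W$ and $u\in\U_\alpha$ such that $u\cap W$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
For an infinite cardinal $\nu$, let $\cf[\nu]^\omega$ be the least size of a family which is cofinal under inclusion among the countably infinite subsets of $\nu$.

Suppose first that $\cf[\nu]^\omega<\sss$ for all $\nu<\sss$. Fix a cofinal family of the least size in $[\beta]^\omega$ for each infinite $\beta<\sss$, and let $\U_\alpha$ be the union of these families for $\beta\leq\alpha$. Then (1) holds. So does (2), because the first $\omega$ elements of $W$ are bounded below $\sup W$. This covers the case $\sss<\aleph_\omega$, as $\cf[\omega_n]^\omega\leq\omega_n$.

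Now suppose that there is no inner model with a measurable cardinal. We use the following standard consequences of the Dodd--Jensen covering lemma (see \cite{DJ}, \cite{mitchell}): $\cf[\nu]^\omega\leq\nu^+$ for all infinite $\nu$, $\cf[\nu]^\omega=\nu$ if $\cf\nu>\omega$, and $\square_\nu$ holds for all singular $\nu$. Thus the first paragraph applies unless $\sss=\nu^+$ for some $\nu$ of countable cofinality. Such a $\nu$ is uncountable, since $\bb<\sss$.

In this remaining case, $\square_\nu$ gives clubs $Q_\delta\subseteq\delta$ of order type less than $\nu$, for limit $\delta<\sss$, such that $Q_\delta=Q_\gamma\cap\delta$ whenever $\delta$ is a limit point of $Q_\gamma$. Fix cardinals $\nu_n<\nu$ with supremum $\nu$, and write each $\beta<\sss$ as $\bigcup_nP_{\beta,n}$ with $|P_{\beta,n}|\leq\nu_n$. The sets
$$H_{\delta,n}=\bigcup_{\beta\in Q_\delta}P_{\beta,n}\subseteq\delta$$
have size less than $\nu$. So each $[H_{\delta,n}]^\omega$ has a cofinal subfamily of size less than $\nu$. Let $\U_\alpha$ be the union of these subfamilies for $\delta\leq\alpha$ and $n\in\omega$. Then $|\U_\alpha|\leq\nu$.

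If $W$ has order type $\bb$, then $\gamma=\sup W$ is less than $\sss$ and has uncountable cofinality. As $\gamma=\bigcup_nH_{\gamma,n}$, some $H_{\gamma,n}$ contains a countably infinite $W_0\subseteq W$. For a large enough limit point $\delta<\gamma$ of $Q_\gamma$ we have $W_0\subseteq H_{\delta,n}$. Hence $W_0$ is contained in a member of $\U_\delta$.
\end{proof}

Put $\kappa=\max(\bb,\sss)$. By \cite{KW} there is a block splitting family $(Y_\alpha)_{\alpha<\kappa}$. This means that for every partition of $\omega$ into finite sets some $Y_\alpha$ contains infinitely many of the pieces and is disjoint from infinitely many of them. In particular, every infinite set is split by some $Y_\alpha$.

We also fix an unbounded sequence $(f_\eta)_{\eta<\bb}$ of increasing functions in $\omega^\omega$, increasing with respect to eventual domination. If $\bb<\sss$, we fix $(\U_\alpha)_{\alpha<\sss}$ as in Lemma \ref{guess} and an enumeration $u=\{u(n):n\in\omega\}$ of each member $u$ of these families.

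\begin{definition}
An infinite set $A\subseteq\omega$ follows $t\in2^{<\kappa}$ if $A\subseteq^*Y_\alpha^{t(\alpha)}$ for all $\alpha<|t|$. An addressed family is an almost disjoint family $\A$ together with a one-to-one assignment $A\mapsto t_A\in 2^{<\kappa}$ such that each $A\in\A$ follows its address $t_A$.

Given such a family, $t\in 2^{\leq\kappa}$ and $\alpha<|t|$, we put
$$C(t,\alpha)=\begin{cases}
Y_\alpha^{1-t(\alpha)}\cup A&\text{if $A\in\A$ has address $t|\alpha$,}\\
Y_\alpha^{1-t(\alpha)}&\text{if no member of $\A$ has address $t|\alpha$.}
\end{cases}$$
If $\bb<\sss$, $\alpha<\sss$, $\alpha\leq|t|$, $u\in\U_\alpha$ and $\eta<\bb$, we put
$$L(t,u,\eta)=\bigcup_{n\in\omega}\{m\in C(t,u(n)):\ m\geq f_\eta(n)\}.$$
\end{definition}

Thus $C(t,\alpha)$ almost contains every member of $\A$ whose address extends $t|\alpha$ but not $t|(\alpha+1)$. It is almost disjoint from every member whose address extends $t|(\alpha+1)$. Note also that for $u\in\U_\alpha$ the set $L(t,u,\eta)$ depends on $t$ only through $t|\alpha$.

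\begin{lemma}\label{existence}
There is an infinite maximal almost disjoint addressed family $\A$ with the following property in case $\bb<\sss$: no $A\in\A$ is split by a set $L(t_A,u,\eta)$ with $u\in\U_{|t_A|}$ and $\eta<\bb$.
\end{lemma}

\begin{proof}
We first check that for each infinite $B\subseteq\omega$ there are $\cc$ pairwise incomparable elements of $2^{<\kappa}$, each followed by an infinite subset of $B$. Put $B_\emptyset=B$. Given $B_\sigma$ for $\sigma\in2^{<\omega}$, let $\alpha_\sigma$ be the least $\alpha$ such that $Y_\alpha$ splits $B_\sigma$, and put $B_{\sigma^\frown i}=B_\sigma\cap Y^i_{\alpha_\sigma}$. Then $B_\sigma$ follows a unique $t_\sigma$ of length $\alpha_\sigma$, and $t_{\sigma^\frown i}$ extends ${t_\sigma}^\frown i$. For $r\in 2^\omega$ the sequence $\bigcup_nt_{r|n}$ has length less than $\kappa$, since $\cf\kappa>\omega$. It is followed by any infinite subset of $B$ which is almost contained in all the sets $B_{r|n}$. These sequences are pairwise incomparable.

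Now go through all infinite sets $B\subseteq\omega$ in order type $\cc$. If $B$ has infinite intersection with a member chosen earlier, do nothing. Otherwise, as fewer than $\cc$ members have been chosen, there is $t\in2^{<\kappa}$ which is followed by an infinite $A\subseteq B$ and is not an initial segment, proper or not, of any earlier address. Shrink $A$ so that $B\setminus A$ is infinite. If $\bb<\sss$, shrink it further so that it is not split by the sets $L(t,u,\eta)$ for $u\in\U_{|t|}$ and $\eta<\bb$, computed from the members chosen so far. This is possible because there are fewer than $\sss$ such sets. Add $A$ to the family with the address $t$.

No later address is an initial segment of $t$, so the sets $L(t,u,\eta)$ do not change afterwards. The resulting family is clearly maximal. It has no last chosen member, because $B\setminus A$ is infinite and almost disjoint from $A$ and from all earlier members. So it is infinite.
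\end{proof}

From now on $\A$ is the family from Lemma \ref{existence}.

\begin{lemma}\label{separation}
Suppose that $\bb<\sss$, that $t\in2^{\leq\kappa}$ and that $(\alpha_\xi)_{\xi<\bb}$ is a strictly increasing sequence of ordinals less than $|t|$. For $\xi<\bb$ let $A_\xi\in\A$ have an address which extends $t|\alpha_\xi$ but not $t|(\alpha_\xi+1)$. Then there are $\alpha<\sup_\xi\alpha_\xi$ and $D\subseteq\omega$ such that:
\begin{enumerate}
\item each of $D^0$ and $D^1$ almost contains infinitely many $A_\xi$'s;
\item $D$ splits no member of $\A$ whose address extends $t|\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{guess} to $W=\{\alpha_\xi:\xi<\bb\}$ to get $\alpha$ and $u\in\U_\alpha$. Put $C_n=C(t,u(n))$ and $L_\eta=L(t,u,\eta)$. By Lemma \ref{existence}, every $L_\eta$ satisfies (2). Also, every $L_\eta$ almost contains each of the infinitely many $A_\xi$'s with $\alpha_\xi\in u$.

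Let $A$ be a member of $\A$ whose address extends $t|\alpha$. We claim that $A\cap L_\eta$ is finite for all sufficiently large $\eta<\bb$. All the sets $A\cap C_n$ are finite, so we can choose
$$h(n)\in A\setminus(C_0\cup\dots\cup C_{n-1})\quad\text{with}\quad h(n)\geq n.$$
For all sufficiently large $\eta$ there are infinitely many $n$ with $f_\eta(n)>h(n)$. For such $n$ we have $h(n)\notin L_\eta$, because $f_\eta$ is increasing. Hence $A\setminus L_\eta$ is infinite. Since $L_\eta$ does not split $A$, the claim follows.

Take a countably infinite set of indices $\xi$ with $\alpha_\xi\geq\alpha$. As $\bb$ is regular and uncountable, one $L_\eta$ is almost disjoint from all the corresponding $A_\xi$'s. Put $D=L_\eta$.
\end{proof}

\begin{theorem}\label{family}
There is an infinite maximal almost disjoint family $\A$ with the following property. Suppose that $\B\subseteq\A$, that $|\B|<\cc$, that $(\mu_k)_{k\in\omega}$ is a bounded sequence of nonnegative elements of $\ell_1(\omega)$ and that $S\subseteq\omega$ is positive for $\B$. Then there is an infinite $R\subseteq S$ such that
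$$\lim_{k\in R}\mu_k(\{m\})=0\ \text{ for all }m\in\omega\quad\text{and}\quad\lim_{k\in R}\mu_k(A)=0\ \text{ for all }A\in\B.$$
\end{theorem}

\begin{proof}
We show that the family from Lemma \ref{existence} works. Fix $\B$ and $(\mu_k)$, so that limits and positive sets are those of Definition \ref{positive}. Fix also $\varepsilon>0$.

Say that $R\subseteq\omega$ \emph{controls} a family $\C\subseteq\B$ if there is $\F\subseteq\B$ with $|\F|<\bb$ such that $\lambda(A)\leq\varepsilon$ whenever $A\in\C$ and $\lambda$ is a limit of $R$ vanishing on $\F$. The families controlled by $R$ include all families of size less than $\bb$, and they are closed under subfamilies and under unions of fewer than $\bb$ families. If $R'\subseteq^*R$, then $R'$ controls every family which $R$ controls.

\vskip 6pt
\noindent\textbf{Claim 1.} \textit{Let $n\geq1$ and $E\subseteq\omega$. If $S$ is positive and $\mu_k(E)\leq n\varepsilon$ for all $k\in S$, then some positive subset of $S$ controls $\{A\in\B:A\subseteq^*E\}$.}
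\vskip 6pt

The theorem follows from this claim. Indeed, take $E=\omega$ and apply the claim successively for $\varepsilon=1,1/2,1/3,\dots$, obtaining a decreasing sequence of positive subsets of $S$. By Lemma \ref{basic}(b) there is a positive $S'\subseteq S$ which controls $\B$ for all these values of $\varepsilon$. Let $\F$ be the union of the corresponding witnesses, so that $|\F|<\bb$. By Lemma \ref{basic}(c) some limit of $S'$ vanishes on $\F$, and this limit must be zero.

We prove Claim 1 by induction on $n$. For $n=1$ the set $S$ itself works, with $\F=\emptyset$. Assume the claim for $n$, and let $S$ be positive with $\mu_k(E)\leq(n+1)\varepsilon$ for $k\in S$. Put $\C=\{A\in\B:A\subseteq^*E\}$ and suppose, towards a contradiction, that
\begin{equation}\label{wild}
\text{no positive subset of $S$ controls $\C$.}
\end{equation}
For $R\subseteq S$ and $D\subseteq\omega$ put
$$R[D]=\{k\in R:\ \mu_k(E\cap D)>\varepsilon\}.$$
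Lemma \ref{basic}(a) gives the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $\lambda_i$, for $i\in\omega$, are limits of $R$ with pairwise disjoint supports. Suppose that $A_i\in\C$, $A_i\subseteq^*D$ and $\lambda_i(A_i)>\varepsilon$ for all $i$. Then $R[D]$ is positive.
\end{itemize}
In particular, $R[D]$ is positive if $R$ does not control $\{A\in\C:A\subseteq^*D\}$. For in that case we can choose $\lambda_i$ and $A_i$ recursively, making $\lambda_i$ vanish on the supports of the earlier limits.

\vskip 6pt
\noindent\textbf{Claim 2.} \textit{For every positive $R\subseteq S$ there is $D\subseteq\omega$ such that $R[D^0]$ and $R[D^1]$ are positive and $R$ controls the family of those members of $\C$ which are split by $D$.}
\vskip 6pt

\noindent\textit{Proof of Claim 2.} For $s\in2^{\leq\kappa}$ let $\C(s)$ be the set of members of $\C$ whose address extends $s$. We define $t\in 2^{\leq\kappa}$ by recursion. Suppose that $\alpha<\kappa$ and that $t|\alpha$ is defined. If $R$ controls neither $\C((t|\alpha)^\frown0)$ nor $\C((t|\alpha)^\frown1)$, we stop and put $t=t|\alpha$. Otherwise we choose $t(\alpha)$ so that $R$ controls $\C((t|\alpha)^\frown(1-t(\alpha)))$.

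For $\alpha\leq|t|$ put $\C^\alpha=\C\setminus\C(t|\alpha)$. These families form an increasing continuous chain with $\C^0=\emptyset$. Since at most one member has address $t|\alpha$, the set $R$ controls $\C^{\alpha+1}\setminus\C^\alpha$ for each $\alpha<|t|$.

\vskip 4pt
\noindent\textit{Case 1: $R$ controls $\C^{|t|}$.} By \eqref{wild} we have $\C(t)\neq\emptyset$. So $|t|<\kappa$ and the recursion stopped at $t$. Put $D=Y_{|t|}$. For $i=0,1$ all members of $\C(t^\frown i)$ are almost contained in $D^i$, and $R$ does not control this family. Hence $R[D^i]$ is positive. A member of $\C$ which is split by $D$ either belongs to $\C^{|t|}$ or has address $t$. So $R$ controls the family of such members.

\vskip 4pt
\noindent\textit{Case 2: $R$ does not control $\C^{|t|}$.} Let $\gamma\leq|t|$ be the least ordinal such that $R$ does not control $\C^\gamma$. Then $\gamma$ is a limit ordinal and $\cf\gamma\geq\bb$. We choose, for $\xi<\bb$, limits $\lambda_\xi$ of $R$ with pairwise disjoint supports, strictly increasing ordinals $\alpha_\xi<\gamma$ and sets $A_\xi$ such that
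$$A_\xi\in\C^{\alpha_\xi+1}\setminus\C^{\alpha_\xi}\quad\text{and}\quad\lambda_\xi(A_\xi)>\varepsilon.$$
At step $\xi$, the ordinal $\beta=\sup_{\zeta<\xi}(\alpha_\zeta+1)$ is less than $\gamma$. Let $\F$ be the union of the supports of the earlier limits and a witness that $R$ controls $\C^\beta$. Then $|\F|<\bb$. So there are a limit $\lambda_\xi$ of $R$ vanishing on $\F$ and a set $A_\xi\in\C^\gamma$ with $\lambda_\xi(A_\xi)>\varepsilon$. Necessarily $A_\xi\notin\C^\beta$, which gives $\alpha_\xi\geq\beta$.

If $\bb<\sss$, take $\alpha<\gamma$ and $D$ from Lemma \ref{separation}. By $(*)$ both $R[D^0]$ and $R[D^1]$ are positive. The members of $\C$ split by $D$ belong to $\C^\alpha$, which $R$ controls by the minimality of $\gamma$.

If $\sss\leq\bb$, then $\gamma=\kappa=\bb$. For $i\in\omega$ let $R_i\subseteq R$ be a set along which $\lambda_i$ is the limit. Since $A_i\subseteq^*E$, for every $a\in\omega$ we have
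$$\lim_{k\in R_i}\mu_k(E\cap A_i\cap[a,\infty))=\lambda_i(A_i)>\varepsilon.$$
Hence we can partition $\omega$ into consecutive finite intervals $P_m$ so that for all $i\leq m$ there is $k\in R_i$ with $k\geq m$ and $\mu_k(E\cap P_m)>\varepsilon$. Choose $\alpha<\kappa$ such that each of $Y_\alpha^0$ and $Y_\alpha^1$ contains infinitely many of these intervals, and put $D=Y_\alpha$. Both $R[D^0]$ and $R[D^1]$ have infinite intersection with every $R_i$, so they are positive by Lemma \ref{basic}(a). The members of $\C$ split by $D$ belong to $\C^{\alpha+1}$, which $R$ controls as $\alpha+1<\gamma$. This proves Claim 2.
\vskip 6pt

Let $R$ and $D$ be as in Claim 2, and let $i\in\{0,1\}$. For $k\in R[D^i]$ we have $\mu_k(E\cap D^{1-i})\leq n\varepsilon$. By the inductive hypothesis, some positive subset of $R[D^i]$ controls $\{A\in\C:A\subseteq^*D^{1-i}\}$. This subset also controls the members of $\C$ split by $D$. Hence it controls $\{A\in\C:A\not\subseteq^*D^i\}$.

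Iterating this, we obtain sets $D_\sigma\subseteq\omega$ and positive sets $R_\sigma\subseteq S$, for $\sigma\in2^{<\omega}$, such that $R_{\sigma^\frown i}\subseteq R_\sigma$ and $R_{\sigma^\frown i}$ controls $\{A\in\C:A\not\subseteq^*D_\sigma^i\}$. The families
$$\C_r=\{A\in\C:\ A\subseteq^*D_{r|m}^{r(m)}\text{ for all }m\in\omega\},\qquad r\in2^\omega,$$
are pairwise disjoint. As $|\C|<\cc$, some $\C_r$ is empty. By Lemma \ref{basic}(b) there is a positive subset of $S$ which is almost contained in every $R_{r|m}$. It controls each of the countably many families $\{A\in\C:A\not\subseteq^*D_{r|m}^{r(m)}\}$, and their union is $\C$. This contradicts \eqref{wild} and completes the proof of Claim 1 and of the theorem.
\end{proof}

\section{Weak$^*$ convergent sequences in the duals of the $X_v$'s}

In this section $\A$ is any family as in Theorem \ref{family}, and $Z=Z_\A$. Convergence of functionals always refers to the weak$^*$ topology.

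\begin{lemma}\label{small}
Suppose that $\B\subseteq\A$, $|\B|<\cc$ and $n\geq1$. Then every cluster point of a bounded sequence in $(Z_\B^n)^*$ is the limit of a subsequence.
\end{lemma}

\begin{proof}
As $Z_\B^n$ is isomorphic to $Z_\B$, we may assume that $n=1$. After a translation, we have a bounded sequence $(\psi_k)$ in $\ell_1(\Psi_\B\times\omega)$ which tends to $0$ along a nonprincipal ultrafilter $\uu$. Define measures on $\omega$ by
$$\mu_k(\{m\})=\sum_j2^{-j}|\psi_k(m,j)|.$$
The points $(m,j)$ are isolated, so $\lim_\uu\mu_k(\{m\})=0$ for all $m\in\omega$. By almost disjointness it follows that $\sum_{A\in\B}\lim_\uu\mu_k(A)$ is finite. Hence there is a countable $\F\subseteq\B$ such that for all $A\in\B\setminus\F$ we have
$$\lim_\uu\mu_k(A)=0\quad\text{and}\quad\psi_k(A,j)=0\ \text{ for all }k,j\in\omega.$$
In particular, every member of $\uu$ is positive for $\B\setminus\F$.

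The characteristic functions of the sets $\widehat A\times\{j\}$, for $A\in\F$ and $j\in\omega$, form a countable set. So there is a decreasing sequence of members of $\uu$ such that $\psi_k$ tends to $0$ on these functions along any infinite set almost contained in all of them. By Lemma \ref{basic}(b) we can take such a set $S$ to be positive for $\B\setminus\F$.

Apply Theorem \ref{family} to $\B\setminus\F$ and $S$ to get $R\subseteq S$. For $m,j\in\omega$ and $A\in\B\setminus\F$ we have
$$|\psi_k(m,j)|\leq2^j\mu_k(\{m\})\quad\text{and}\quad|\psi_k(\chi_{\widehat A\times\{j\}})|\leq2^j\mu_k(A).$$
Thus the bounded sequence $(\psi_k)_{k\in R}$ tends to $0$ on a linearly dense subset of $Z_\B$, and hence on $Z_\B$.
\end{proof}

\begin{definition}
A task of length $n$ is a pair consisting of a bounded sequence $(\psi_k)$ in $(Z^n)^*$ and its cluster point $\psi$. A remainder of this task is any $\rho\in(Z^n)^*$ such that some subsequence of $(\psi_k)$ converges to $\psi+\rho$.
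\end{definition}

Since $Z^*=\ell_1(\Psi_\A\times\omega)$ has cardinality $\cc$, there are $\cc$ tasks. We write elements of $(Z^n)^*$ as $\rho=(\rho^1,\dots,\rho^n)$ with $\rho^i\in Z^*$. We say that $\rho$ is carried by $\D\subseteq\A$ if every $\rho^i$ is concentrated on $\D\times\omega$.

\begin{lemma}\label{criterion}
Let $X$ be a closed subspace of $Z$. If every task of length $n$ has a remainder which vanishes on $X^n$, then $X^n$ has weak$^*$ angelic dual.
\end{lemma}

\begin{proof}
Let $\Phi\subseteq(X^n)^*$ be bounded and let $\varphi\in\overline\Phi\setminus\Phi$. Extend the members of $\Phi$ to $Z^n$ preserving their norms, and let $\Phi'$ be the set of these extensions. By compactness, some $\psi\in\overline{\Phi'}$ extends $\varphi$, and clearly $\psi\notin\Phi'$. By countable tightness, $\psi$ is a cluster point of a sequence $(\psi_k)$ in $\Phi'$. Some subsequence converges to $\psi+\rho$, where $\rho$ vanishes on $X^n$. Its restrictions to $X^n$ belong to $\Phi$ and converge to $\varphi$.
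\end{proof}

\begin{proposition}\label{disjoint}
Let $(\tau_\iota)_{\iota<\cc}$ be a list of tasks, possibly of different lengths and with repetitions. Then there are pairwise disjoint countable families $\D_\iota\subseteq\A$ and remainders $\rho_\iota$ of $\tau_\iota$ such that $\rho_\iota$ is carried by $\D_\iota$.
\end{proposition}

\begin{proof}
We proceed by recursion. At step $\iota$ the family $\B=\bigcup_{\zeta<\iota}\D_\zeta$ has size less than $\cc$. Let $\tau_\iota=((\psi_k),\psi)$ have length $n$. By Lemma \ref{small}, some subsequence of $(\psi_k)$ converges to $\psi$ on the subspace $Z_\B^n$. By sequential compactness, a further subsequence converges on all of $Z^n$, say to $\psi+\rho_\iota$.

The functional $\rho_\iota$ vanishes on $Z_\B^n$, so its coordinates have no mass on the open set $\Psi_\B\times\omega$. As they are countably supported, $\rho_\iota$ is carried by a countable $\D_\iota\subseteq\A\setminus\B$.
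\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To prove (1), apply Proposition \ref{disjoint} to a list of all tasks of length $n$. For $A\in\D_\iota$ choose a nonzero vector $v_A$, supported in $\{0,\dots,n\}$, which solves the $n$ linear equations
\begin{equation}\label{orthogonal}
\sum_{j=0}^n\rho_\iota^i(A,j)\,v_A(j)=0,\qquad i=1,\dots,n.
\end{equation}
There is no conflict between these choices, because the $\D_\iota$'s are pairwise disjoint. For the remaining $A\in\A$ put $v_A=(1,0,0,\dots)$.

If $f\in X_v$, then $(f(A,j))_j$ is a multiple of $v_A$ for every $A$. So \eqref{orthogonal} gives
$$\rho_\iota^i(f)=\sum_{A\in\D_\iota}\sum_j\rho_\iota^i(A,j)f(A,j)=0.$$
Thus every $\rho_\iota$ vanishes on $X_v^n$, and $X_v^n$ has weak$^*$ angelic dual by Lemma \ref{criterion}. By Lemma \ref{negative}, the space $X_v^{n+1}$ does not.

To prove (2), use a list of all tasks of all lengths. For $A\in\D_\iota$ choose $v_A$ as in \eqref{orthogonal}, where $n$ is now the length of $\tau_\iota$, and label the remaining members as before. The same argument shows that every $X_v^n$ has weak$^*$ angelic dual. By Lemma \ref{negative}, the space $c_0(X_v)$ does not.

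To prove (3), list all pairs $(\tau,i)$, where $\tau$ is a task of length $1$ and $i\leq n$, as $(\tau_\iota,i_\iota)_{\iota<\cc}$, and apply Proposition \ref{disjoint}. Choose a partition $\A=\A_0\cup\dots\cup\A_n$ such that $\D_\iota\subseteq\A_{i_\iota}$ for all $\iota$. For each $i$, every task of length $1$ has a remainder carried by $\A_i$, and such a remainder vanishes on $Z_{\A\setminus\A_i}$. By Lemma \ref{criterion}, the space $Z_{\A\setminus\A_i}$ has weak$^*$ angelic dual.

Let $K_j=\Psi_{\A_j}\cup\{\infty\}$ be the one-point compactification of $\Psi_{\A_j}$. The space $\bigoplus_{j\neq i}C(K_j)$ is isomorphic to $\R^n\oplus\bigoplus_{j\neq i}C_0(\Psi_{\A_j})$, which embeds into $Z_{\A\setminus\A_i}$. So it has weak$^*$ angelic dual.

Finally, consider the points $(m,\dots,m)$ of $K_0\times\dots\times K_n$ for $m\in\omega$. They tend to $(\infty,\dots,\infty)$ along any nonprincipal ultrafilter containing no member of $\A$. On the other hand, every infinite subset of $\omega$ has infinite intersection with some $A\in\A$. If $A\in\A_j$, then the elements of this intersection converge in $K_j$ to $A\neq\infty$. Hence no sequence of these points converges to $(\infty,\dots,\infty)$, and the product is not Fr\'echet.
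\end{proof}

\begin{corollary}
Under any of the hypotheses of Theorem \ref{main} the following hold.
\begin{enumerate}
\item There is a Banach space $X$ with weak$^*$ angelic dual such that $X\inj Y$ does not have weak$^*$ angelic dual for any Banach space $Y$ of dimension at least two.
\item There are compact spaces $K_0,K_1$ such that $C(K_0)$ and $C(K_1)$ have weak$^*$ angelic duals, but $C(K_0)\oplus C(K_1)$ and $C(K_0\times K_1)$ do not.
\item For each $n\geq1$ there is a compact convex subset $Q$ of a locally convex space such that $Q^n$ is Fr\'echet and $Q^{n+1}$ is not.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $X$ from Theorem \ref{main}(1) with $n=1$ and note that $X\inj Y$ contains a copy of $X^2$. For (2), take the spaces from Theorem \ref{main}(3) with $n=1$. The product $K_0\times K_1$ is homeomorphic to a bounded subset of the dual of $C(K_0)\oplus C(K_1)$, and also to a bounded subset of the dual of $C(K_0\times K_1)$. For (3), take $Q=B_{X^*}$ with $X$ as in Theorem \ref{main}(1). Then $Q^m$ is the dual ball of the $\ell_1$-sum of $m$ copies of $X$.
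\end{proof}

\end{document}
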